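# Reconstructing the dark matter velocity distribution from daily modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider crystal detectors that record only the energy and time of a nuclear recoil, but whose threshold depends on the recoil direction. In germanium, lattice symmetry hides the quadrupole and every odd multipole of the dark matter flux. We show that the daily modulation in differently oriented crystals nevertheless determines the full three-dimensional velocity distribution. For a generic threshold surface and sufficiently light dark matter, two dates fix it at every velocity that can produce an event. One date is enough if the threshold speed exceeds $(v_{\rm esc}^2-v_{\rm lab}^2)^{1/2}$, and this bound is sharp. Four dates also fix the dark matter mass and the velocity dependence of the interaction. We give statistical errors for the reconstructed recoil directions, and an exact test of halo isotropy that needs no model of the speed distribution or of the detector response.

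## I. Introduction

Cosmological observations measure the abundance of dark matter (DM) accurately [1], but say little about its mass, its interactions or its motion near the Sun. All three enter the event rate of a direct detection experiment, and separating them will be a central task once a signal is found. The velocity distribution is usually taken from the isotropic standard halo model (SHM). Stellar kinematics suggest an additional, radially biased component, which is included in the SHM$^{++}$ model [2].

A detector that measures recoil directions has access to the Radon transform of the velocity distribution [3]. Reconstruction from such data has been studied in Refs. [4,5], and the effect of losing the head–tail sense in Ref. [6]. Below about 1 GeV the recoils are too soft to be tracked. The threshold of a crystal, however, depends on direction, so its rate modulates as the Earth turns [7,8].

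Heikinheimo, Nordlund, Sassi and Tuominen [9] used this effect to probe the halo. For a given DM mass and two fixed velocity templates, they found that a germanium detector can identify the anisotropic component of SHM$^{++}$ with $\mathcal O(10^4)$ events. Their reach weakened when the interaction was unknown. They left open how much of the directional signal could be reconstructed from several differently oriented crystals.

More recent work has developed the harmonic expansion of the rate [10,11] and the optimal orientation of several detectors for a fixed halo [12]. In the laboratory frame, a multipole of the flux contributes only if the response contains the same multipole. Lillard, Shergold and Smirnov [13] classified the resulting selection rules. Inversion symmetry removes all odd multipoles, and cubic symmetry also removes the quadrupole. This suggests that most of the velocity distribution is inaccessible to germanium.

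In this paper we solve the inversion problem posed in Ref. [9] and show that the hidden multipoles can be recovered. The halo is bounded by the escape speed, so the fastest particles all arrive from one hemisphere. There, the visible multipoles determine the hidden ones. The orbital motion of the Earth then carries the reconstruction down to threshold.

We find that the two templates of Ref. [9] can be replaced by an arbitrary bounded distribution, and that the mass and the interaction can be determined from the same data. Existing halo-independent mass measurements typically compare two targets [14], while the angular scanning method of Ref. [15] assumes an isotropic halo. Neither is needed here. All results are analytic.

Section II defines the event rate, and section III extracts the visible multipoles from it. Section IV gives the inversion, and section V extends it to unknown mass and interaction. Section VI treats finite event numbers, and section VII concludes.

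## II. Event rate in an array of crystals

Let $f(\vec v)$ be the velocity distribution in the galactic frame, and let $\vec u=\vec v_{\rm lab}$, with $0<u<v_{\rm esc}$. We assume only that $f$ is bounded and vanishes for $v>v_{\rm esc}$. Any upper bound on the DM speed can serve as $v_{\rm esc}$.

We take elastic scattering on one nuclear species, with squared amplitude proportional to $G(E)(a+b\,v_\perp^2)$. Here $G>0$ is a known function of the recoil energy, $a,b\ge0$ are constants that do not both vanish, and $v_\perp$ is the relative velocity transverse to the recoil direction $\hat n$. This includes both effective interactions [16] analyzed in Ref. [9], and any mixture of them. After dividing out $G$ and absorbing constant factors into $f$, the directional spectrum is [3]

$$
\Phi(E,\hat n;\vec u)=\int\big[a+b(\vec v-\vec u)_\perp^2\big]\,\delta\big((\vec v-\vec u)\cdot\hat n-w\big)f(\vec v)\,d^3v. \tag{1}
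$$

The minimum speed is $w=\sqrt E/\kappa$, where $\kappa=\mu\sqrt{2/m_N}$ and $\mu$ is the reduced mass.

As in Refs. [7,9], a recoil is detected with probability $\epsilon(E,\hat n)=\Theta(E-E_{\min}(\hat n))$ in the crystal frame. A crystal with orientation $g\in SO(3)$ relative to the galactic axes records the rate

$$
R(E,g;\vec u)=\int\epsilon(E,g^{-1}\hat n)\,\Phi(E,\hat n;\vec u)\,d^2\hat n+B(E;\vec u). \tag{2}
$$

We allow an unknown background $B$ with an arbitrary spectrum, provided that it does not depend on $g$.

The rotation of the Earth sweeps one of the three angles in $g$. The other two are set by how the crystal is mounted. By a *scan* we mean the daily modulation on one date for a dense set of mountings. Since $R$ is continuous in $g$, a scan gives $R$ for all $g$. Finite arrays are discussed at the end of section IV. We neglect the change of $\vec u$ within a day, about 1 km/s, as well as gravitational focusing and scattering in the Earth.

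Let $E_0>0$ and $E_1$ be the smallest and largest values of $E_{\min}$. A particle can produce an event only if its laboratory speed exceeds $w_0=\sqrt{E_0}/\kappa$. The response is isotropic above $E_1$, so we consider DM light enough that

$$
\kappa^2(v_{\rm esc}+u)^2\le E_1. \tag{3}
$$

For germanium, Ref. [7] gives $E_0=12.5$ eV and $E_1=63.5$ eV. With $v_{\rm esc}=528$ km/s and $u\le260$ km/s, the detectable masses obeying Eq. (3) are about 250–560 MeV. This contains the range 300–500 MeV in which Ref. [9] found daily modulation to be relevant.

## III. Angular integrals and visible multipoles

Expand $\epsilon(E,g^{-1}\hat n)$ and $\Phi$ in real orthonormal spherical harmonics. Then, as in Ref. [10],

$$
R=B+\sum_{\ell m}\epsilon_{\ell m}(E,g)\,\Phi_{\ell m}(E). \tag{4}
$$

For each $\ell$ the coefficients $\epsilon_{\ell m}$ rotate irreducibly with $g$. With the normalized Haar measure $dg$, Schur orthogonality and the addition theorem give

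$$
\int dg\,\epsilon_{\ell m}\epsilon_{\ell'm'}=\delta_{\ell\ell'}\delta_{mm'}\frac{\Omega^2Q_\ell^2}{4\pi},\qquad 
\sum_m\epsilon_{\ell m}^2=(2\ell+1)\frac{\Omega^2Q_\ell^2}{4\pi}. \tag{5}
$$

Here $\Omega(E)=\int\epsilon\,d^2\hat n$ is the active solid angle, and

$$
Q_\ell^2(E)=\frac1{\Omega^2}\iint\epsilon(E,\hat n)\,\epsilon(E,\hat n')\,P_\ell(\hat n\cdot\hat n')\,d^2\hat n\,d^2\hat n'. \tag{6}
$$

The $Q_\ell$ are the bond order parameters [17] of the active directions. For $\ell\ge1$ the Haar average of $\epsilon_{\ell m}$ is zero and the background drops out. Whenever $Q_\ell\neq0$ we therefore have

$$
\Phi_{\ell m}=\frac{4\pi}{\Omega^2Q_\ell^2}\int dg\,\epsilon_{\ell m}(E,g)\,R(E,g). \tag{7}
$$

The only property of the response needed for the inversion is the following.

**(V)** *There is a finite set $Z$ of even integers, containing $0$, such that every even $\ell\notin Z$ has $Q_\ell(E)\ne0$ for almost all $E\in(E_0,E_1)$.*

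We call these values of $\ell$ *visible*. Odd multipoles will never be used.

Condition (V) holds generically in every crystal class. Each crystallographic point group is a subgroup of $O_h$ or of $D_{6h}$. For even $\ell\ge4$ it therefore admits an invariant harmonic, $K_\ell=\sum_{i=1}^3P_\ell(n_i)$ in the first case and $K_\ell=P_\ell(n_3)$ in the second. The former is nonzero because $K_\ell(\hat z)=1+2P_\ell(0)$ and $|P_\ell(0)|\le3/8$.

Take any smooth threshold surface with the symmetry of the crystal and add $\sum_\ell\xi_\ell K_\ell$. Let the $\xi_\ell$ be independent and uniform in $|\xi_\ell|\le\delta e^{-\ell}$, with $\delta>0$ arbitrarily small. Fix $\ell$ and all the other coefficients. If $Q_\ell(E)=0$, then $J(\xi_\ell,E)=\int K_\ell\,\epsilon\,d^2\hat n$ vanishes. At a regular value $E$ of the surface,

$$
\frac{\partial J}{\partial\xi_\ell}=-\oint_{E_{\min}=E}\frac{K_\ell^2}{|\nabla E_{\min}|}\,dl. \tag{8}
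$$

For each $\xi_\ell$, almost every $E$ is regular by Sard's theorem. The nodal set of $K_\ell$ has zero area, so by the coarea formula almost every level curve meets it in zero length. Hence Eq. (8) is strictly negative for almost all pairs $(\xi_\ell,E)$ with $E_0<E<E_1$.

At fixed $E$, the zeros of $J$ with nonzero derivative are isolated, and thus countable. By Fubini's theorem, almost every $\xi_\ell$ then gives $J\ne0$ for almost every $E$. Since there are countably many $\ell$, condition (V) holds with probability one, with $Z=\{0,2\}$.

We next pass from recoils to velocities. Define the laboratory frame multipoles $f_{\ell m}(s)=\int f(\vec u+s\hat n)Y_{\ell m}(\hat n)\,d^2\hat n$. In Eq. (1) the transverse speed squared is $s^2-w^2$, and the Funk–Hecke formula gives

$$
\Phi_{\ell m}=\int_w^{v_{\rm esc}+u}k_\ell(w,s)f_{\ell m}(s)\,ds,\qquad k_\ell=2\pi s\,[a+b(s^2-w^2)]\,P_\ell(w/s). \tag{9}
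$$

For $b=0$ this relation is given in Ref. [3]. The left side is continuous in $w$, so its values at almost all energies suffice. Differentiating once if $a>0$, or twice if $a=0$, yields

$$
\begin{aligned}
-\partial_w\Phi_{\ell m}&=2\pi aw\,f_{\ell m}(w)-\int_w^{v_{\rm esc}+u}\partial_wk_\ell\,f_{\ell m}\,ds &&(a>0),\\
\partial_w^2\Phi_{\ell m}&=4\pi bw^2f_{\ell m}(w)+\int_w^{v_{\rm esc}+u}\partial_w^2k_\ell\,f_{\ell m}\,ds &&(a=0).
\end{aligned} \tag{10}
$$

For $w\ge w_0>0$ these are Volterra equations of the second kind with bounded kernels. Each has a unique solution, given by its Neumann series. Condition (3) ensures that Eq. (7) covers all the energies needed. A scan thus determines $f_{\ell m}(s)$ for every visible $\ell$ and almost every $s>w_0$.

## IV. Inversion of the event rate modulation

Consider a function $\psi$ on the sphere that vanishes outside a cap $\hat n\cdot\hat e>c$, with $0<c<1$. Let $\Psi$ be the sum of its visible multipoles. Its even part is

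$$
\psi^+(\hat n)=\tfrac12[\psi(\hat n)+\psi(-\hat n)]=\Psi+\sum_{\ell\in Z,\,m}\psi_{\ell m}Y_{\ell m}, \tag{11}
$$

and this vanishes on the belt $|\hat n\cdot\hat e|<c$.

Label the finitely many harmonics with $\ell\in Z$ by an index $\alpha$, and set $M_{\alpha\alpha'}=\int_{\rm belt}Y_\alpha Y_{\alpha'}$. This matrix is positive definite, since a polynomial that vanishes on the belt vanishes on the whole sphere. Projecting Eq. (11) on the belt gives the hidden even multipoles, and hence $\psi$:

$$
\psi_\alpha=-\sum_{\alpha'}(M^{-1})_{\alpha\alpha'}\int_{\rm belt}Y_{\alpha'}\Psi\,d^2\hat n,\qquad \psi=2\psi^+\ \text{ on the cap}. \tag{12}
$$

The visible multipoles therefore determine $\psi$ completely. Recovering a function on a hemisphere from its even part is a familiar device for the Funk transform [18]. Here the empty belt also supplies the missing even multipoles.

This step is stable. Let $\lambda$ be the smallest eigenvalue of $M$, and let $\zeta$ denote the last sum in Eq. (11). Because $\psi^+$ vanishes on the belt,

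$$
\|\zeta\|^2=\langle\zeta,\psi^+\rangle\le\sqrt{1-\lambda}\,\|\zeta\|\,\|\psi^+\|
$$

in the $L^2$ norm. Using $\|\Psi\|^2=\|\psi^+\|^2-\|\zeta\|^2$ and $\|\psi^+\|^2=\|\psi\|^2/2$, we obtain

$$
\|\psi\|^2\le\frac2\lambda\,\|\Psi\|^2. \tag{13}
$$

Equality holds for the lowest eigenfunction of $M$ restricted to the cap.

For a cubic crystal without background the monopole is also measured, and we may take $Z=\{2\}$. With $\hat e$ as the polar axis $M$ is diagonal, and its entries for $|m|=0,1,2$ are

$$
\lambda_0=\frac{5c-10c^3+9c^5}{4},\qquad\lambda_1=\frac{5c^3-3c^5}{2},\qquad\lambda_2=\frac{15c-10c^3+3c^5}{8}. \tag{14}
$$

We now apply this to the halo. Suppose that two distributions give the same scan at $\vec u$, and that their difference $\delta f$ vanishes outside a ball of radius $r$ centered at $\vec y\neq\vec u$. Put $D=|\vec y-\vec u|$ and $\hat e=(\vec y-\vec u)/D$. On the sphere $\vec v=\vec u+s\hat n$, the function $\delta f$ is confined to

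$$
\hat n\cdot\hat e\ \ge\ c(s)=\frac{s^2+D^2-r^2}{2sD}. \tag{15}
$$

This cap is smaller than a hemisphere whenever $s^2>r^2-D^2$. By section III, the visible multipoles of $\delta f$ vanish for $s>w_0$. Equation (12) then shows that $\delta f$ vanishes outside the ball centered at $\vec u$ with radius $r'$, where

$$
r'^2=\max\big(w_0^2,\ r^2-D^2\big). \tag{16}
$$

Initially $\vec y=0$ and $r=v_{\rm esc}$. A single scan therefore fixes $f$ at laboratory speeds above both $w_0$ and

$$
w_*=\sqrt{v_{\rm esc}^2-u^2}. \tag{17}
$$

For an inversion symmetric response, $w_*$ cannot be lowered. Take any bounded $\delta f$ that is odd under $\vec u+\vec x\to\vec u-\vec x$ and supported in the lens $|\vec u\pm\vec x|\le v_{\rm esc}$. The lens extends to $|\vec x|=w_*$. All even multipoles of $\delta f$ vanish, so it leaves the scan unchanged by Eqs. (4) and (9). Adding a small multiple of it to the SHM preserves positivity and normalization.

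A second date removes this ambiguity. Let $d=|\vec u_1-\vec u_2|>0$. After the first scan, $\delta f$ is confined to a ball centered at $\vec u_1$. Apply Eq. (16) with the scan at $\vec u_2$, then with the scan at $\vec u_1$ again, and so on. Every step has $D=d$ and lowers the squared radius by $d^2$, until the radius reaches $w_0$. One more step gives the same radius about the other center.

Each step is explicit: one subtracts the contribution of the part of $f$ already known, and applies Eqs. (10) and (12) to the remainder. Related support arguments are used for spherical means in thermoacoustic tomography [19]. We have shown the following.

**Result 1.** *Let the mass, the interaction and the response be known, and let Eq. (3) and condition (V) hold. For any orientation independent background:*

1. *One scan determines $f$ almost everywhere in $|\vec v-\vec u|>\max(w_0,w_*)$. For an inversion symmetric response, $w_*$ cannot be replaced by a smaller speed.*
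2. *Two scans with $\vec u_1\ne\vec u_2$ determine $f$ almost everywhere in the union of the regions $|\vec v-\vec u_1|>w_0$ and $|\vec v-\vec u_2|>w_0$.*

The second statement is optimal, because the remaining particles produce no events on either date. Smearing with a known Gaussian energy resolution is injective, so it does not affect uniqueness.

For $u=245$ km/s one has $w_*=468$ km/s, and one date suffices in germanium for masses below about 420 MeV. At $s=650$ km/s, for example, $c=0.64$, and Eqs. (13) and (14) bound the amplification of angular errors by $2.3$. The amplification diverges as $c\to0$. The iteration below $w_*$ therefore establishes uniqueness, but we do not claim that it is well conditioned.

Finite arrays suffice when finitely many quantities are sought. We set $B=0$ for this discussion. Suppose first that $f$ belongs to a linear family of dimension $K$, whose members differ in the region covered by Result 1. As long as some nonzero member is invisible to the crystals already chosen, Result 1 provides a mounting that sees it. Adding that crystal lowers the dimension of the invisible subspace, so at most $K$ crystals are needed.

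Suppose instead that, at a given energy, multipoles of $\Phi$ above $L$ can be neglected. Let $K_L$ be the number of $\ell\le L$ with $Q_\ell\ne0$. Use complex harmonics about the celestial pole. The $m$th sidereal harmonic of a crystal with mounting $g$ is then the single equation $R_m=\sum_\ell\epsilon_{\ell m}^*(g)\Phi_{\ell m}$.

The sector $m=0$ has $K_L$ unknowns, so at least $K_L$ crystals are needed to measure these multipoles. Conversely, for each $m$ the functions $\epsilon_{\ell m}(g)$ are analytic and, by orthogonality, linearly independent. The determinant of their values at different mountings is thus a nonzero analytic function, and almost every choice of $K_L$ mountings suffices. For a generic cubic response and even $L\ge2$, $K_L=L/2$. Four crystals reach $\ell=8$.

## V. Dark matter mass and interaction

We now let $\kappa$, $a$ and $b$ be unknown as well. We fix $a+bv_{\rm ref}^2=1$ for some reference speed, since the overall scale is contained in $f\ge0$. Let $V$ be the largest speed in the support of $f$, and let $h(\hat n)$ be the largest value of $\vec v\cdot\hat n$ there. Equation (3) is understood with $v_{\rm esc}=V$.

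We use four dates. Their velocities $\vec u_j$ lie on the annual orbit in velocity space, so they are coplanar and no three are collinear. We assume that the halo produces a wind, in the following sense.

**(W)** *There is a direction $\hat n_0$ with $h(\hat n_0)-\vec u_j\cdot\hat n_0>\max(V,w_0)$ for $j=1,\dots,4$.*

For the SHM and SHM$^{++}$ one has $h=V$. The condition then holds with $\hat n_0$ opposite to the solar motion, provided that recoils in that direction exceed $E_0$ on all four dates.

Suppose that two models obeying Eq. (3) and (W) give the same four scans. Label them so that $\kappa_1V_1\ge\kappa_2V_2$. By Eq. (1), $\Phi_i$ vanishes unless $\sqrt E/\kappa_i+\vec u\cdot\hat n\le V_i$. For $\sqrt E>\kappa_1V_1$, both spectra therefore lie in a cap about $-\vec u$ that is smaller than a hemisphere. Equations (7) and (12) give

$$
\Phi_1=\Phi_2\quad\text{for almost all }\hat n\text{ and }E>\max(E_0,\kappa_1^2V_1^2). \tag{18}
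$$

The weight in Eq. (1) is positive almost everywhere, so in the direction $\hat n$ the spectrum ends at $\sqrt E=\kappa_i[h_i(\hat n)-\vec u\cdot\hat n]$. By (W), the endpoint of model 1 lies within the range (18) on all four dates, for $\hat n$ in a neighborhood $U$ of its direction $\hat n_0$. Thus

$$
\kappa_1[h_1(\hat n)-\vec u_j\cdot\hat n]=\kappa_2[h_2(\hat n)-\vec u_j\cdot\hat n] \tag{19}
$$

for almost all $\hat n\in U$. Subtracting two dates gives $(\kappa_1-\kappa_2)(\vec u_1-\vec u_2)\cdot\hat n=0$. Hence $\kappa_1=\kappa_2$, and the masses agree.

To compare the interactions, define $f_a=a_1f_1-a_2f_2$ and $f_b=b_1f_1-b_2f_2$. Shrinking $U$ if necessary, choose $p_0<h_1(\hat n_0)$ such that $p_0-\vec u_j\cdot\hat n>\max(V_1,w_0)$ for all $j$ and all $\hat n\in U$. Evaluate Eq. (18) on date $j$ at $w=p-\vec u_j\cdot\hat n$. For almost all $p>p_0$ and $\hat n\in U$ this gives

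$$
\int\Big[f_a+f_b\big(v_\perp^2-2\vec u_j\cdot\vec v_\perp+u_j^2-(\vec u_j\cdot\hat n)^2\big)\Big]\delta(\vec v\cdot\hat n-p)\,d^3v=0. \tag{20}
$$

Four coplanar points admit coefficients $c_j$, not all zero, with $\sum_jc_j=0$ and $\sum_jc_j\vec u_j=0$. Summing Eq. (20) with these coefficients leaves

$$
\big({\rm tr}\,T-\hat n^{\mathsf T}T\hat n\big)\int f_b\,\delta(\vec v\cdot\hat n-p)\,d^3v=0,\qquad T=\sum_jc_j\vec u_j\vec u_j^{\mathsf T}. \tag{21}
$$

If $T$ were zero, the $c_j$ would annihilate every quadratic polynomial. This is impossible, since a product of two affine functions can be chosen to vanish at any three of the points and not at the fourth. The prefactor in Eq. (21) vanishes identically only if $T=({\rm tr}\,T)\,\mathbb 1$, which also forces $T=0$. The prefactor is therefore nonzero almost everywhere, and the Radon transform of $f_b$ vanishes for $p>p_0$ and $\hat n\in U$.

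It follows that $f_b=0$ in each half-space $\vec v\cdot\hat n>p_0$ with $\hat n\in U$. This is the local support theorem [20], whose short proof we recall. For a test function $\chi$ on $(p_0,\infty)$, the integral $\int f_b\,\chi(\vec v\cdot\vec k)\,d^3v$ vanishes for all $\vec k\in\mathbb R^3$ near $\hat n$. Differentiating $N$ times in $\vec k$ shows that $f_b\,\chi^{(N)}(\vec v\cdot\hat n)$ has vanishing moments of order $N$. On the bounded range of $\vec v\cdot\hat n$, any test function on $(p_0,\infty)$ is the $N$th derivative of another. All moments of the compactly supported function $f_b\,\chi(\vec v\cdot\hat n)$ therefore vanish, and so does the function.

Equation (20) now reduces to the Radon transform of $f_a$, and the same argument gives $f_a=0$ in these half-spaces. Since $p_0<h_1(\hat n_0)$, they contain a set of positive measure on which $f_1>0$. There $(a_1,b_1)f_1=(a_2,b_2)f_2$, and our normalization gives $(a_1,b_1)=(a_2,b_2)$. Result 1 then applies to $f_1-f_2$.

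**Result 2.** *For a known response satisfying (V), and among models obeying Eq. (3) and (W), four scans determine the DM mass and the ratio $a:b$. They also determine $f$ at almost every velocity that is above threshold on at least one of the dates.*

The confusion between a transverse interaction and an anisotropic halo noted in Ref. [9] is thus not an exact degeneracy.

## VI. Sensitivity to an anisotropic halo

Consider $N$ signal events in a narrow energy bin, with the exposure uniform in $g$ and no background. Let $\phi=\Phi/\int\Phi\,d^2\hat n$ be the distribution of recoil directions. By Eq. (4), the orientations $g_i$ at which events occur have density $(4\pi/\Omega)\sum_{\ell m}\epsilon_{\ell m}(g)\phi_{\ell m}$. The first identity in Eq. (5) shows that

$$
\hat\phi_{\ell m}=\frac1{N\Omega Q_\ell^2}\sum_{i=1}^N\epsilon_{\ell m}(g_i) \tag{22}
$$

is unbiased. The second gives its total variance exactly:

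$$
\sum_m{\rm Var}\,\hat\phi_{\ell m}=\frac1N\left[\frac{2\ell+1}{4\pi Q_\ell^2}-\sum_m\phi_{\ell m}^2\right]. \tag{23}
$$

The sample multipoles of an ideal tracking detector obey the same formula with $Q_\ell=1$. In the first term, one crystal event therefore counts as $Q_\ell^2$ perfectly measured tracks. If the active directions are small patches about the $\langle111\rangle$ axes, then $Q_\ell^2=[1+3P_\ell(1/3)]/4$ for even $\ell$. This gives $Q_4^2=7/27$ and $Q_6^2=32/81$.

For $w>v_{\rm esc}$, the function $\phi$ lies in a cap with $c=(w-v_{\rm esc})/u$. For a cubic crystal, let $\hat\phi$ be the least squares fit, among functions on this cap, to the following data: the known monopole, the estimates (22) for even $4\le\ell\le L$, and zero for even $\ell>L$. The fit projects the data orthogonally onto a subspace containing the true multipoles, so it cannot increase their error. Equations (13) and (23) then bound the error of the entire distribution, including its hidden multipoles:

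$$
\big\langle\|\hat\phi-\phi\|^2\big\rangle\le\frac{2}{\min_m\lambda_m}\Bigg[\sum_{\substack{4\le\ell\le L\\ \ell\ \rm even}}\frac{2\ell+1}{4\pi NQ_\ell^2}+\sum_{\substack{\ell>L\\ \ell\ \rm even}}\sum_m\phi_{\ell m}^2\Bigg]. \tag{24}
$$

Reconstruction requires a calibrated response, but detecting anisotropy does not. If $f$ is isotropic in the galactic frame, Eq. (1) is invariant under any rotation $Y$ about $\vec u$, and so

$$
R(E,Yg;\vec u)=R(E,g;\vec u). \tag{25}
$$

Let two identical crystals be held at orientations $g$ and $Yg$ by a mount that follows the wind, with equal exposures. Given their total count $N=N_1+N_2$ in any energy range, $N_1$ is exactly binomial with probability $1/2$. This holds for every isotropic speed distribution, mass, interaction, threshold surface and common background. It is the crystal analogue of the rotational symmetry test for tracks in Ref. [21].

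There is a converse when Result 1 applies and $w_0\ge w_*$. If Eq. (25) holds for all $g$ and $Y$, then $f$ and its rotations about $\vec u$ give the same scan. Hence $f$ is axially symmetric at all detectable velocities, and any departure from this symmetry shows up for some pair of orientations.

Let $\mathcal A=(R_1-R_2)/(R_1+R_2)>0$ be the true asymmetry. The statistic $(N_1-N_2)/\sqrt N$ has mean $\mathcal A\sqrt N$ and variance at most one. In the normal approximation, the criterion of Ref. [9], a $3\sigma$ result in 90% of experiments, is met with

$$
N\simeq(3+1.28)^2/\mathcal A^2. \tag{26}
$$

As an example that can be evaluated by hand, take $b=0$ and the SHM$^{++}$ distribution $(1-\eta)f_{\rm I}+\eta f_{\rm A}$ [2]. Both components are Gaussians truncated at $v_{\rm esc}=528$ km/s. The variances are $v_0^2/2$ for $f_{\rm I}$, and $\sigma_r^2=5v_0^2/4$ and $\sigma_\theta^2=\sigma_\varphi^2=v_0^2/8$ for $f_{\rm A}$, with $v_0=233$ km/s. Let $u=245$ km/s along $\hat\varphi$.

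We idealize the response just above threshold as small patches about $\langle111\rangle$, and take $w=v_{\rm esc}$. In germanium this corresponds to a mass near 370 MeV. Point the $[110]$ axis along $-\vec u$. Only $[111]$ and $[11\bar1]$ then receive recoils, each from the plane $\vec v\cdot\hat n=p$ with $p=v_{\rm esc}-\sqrt{2/3}\,u=328.0$ km/s. Crystal 1 has $[001]$ along $\hat r$, and crystal 2 has it along $\hat\theta$.

In units of $1/(\sqrt\pi v_0)$, the Radon transforms of the two components are

$$
F_{\rm I}=\frac{e^{-p^2/v_0^2}-e^{-v_{\rm esc}^2/v_0^2}}{0.9836}<0.1343,\qquad 
F_{\rm A}=\frac{v_0}{\sqrt2\,\sigma_n}\,e^{-p^2/2\sigma_n^2}\,\frac{\Pi}{N_{\rm A}}. \tag{27}
$$

Here $\sigma_n^2$ is the variance along $\hat n$. The factor $N_{\rm A}$ is the probability that the untruncated Gaussian has $v<v_{\rm esc}$, and $\Pi$ is the same probability conditioned on the plane. Markov's inequality and the necessary condition $|v_r|<v_{\rm esc}$ give $0.70<N_{\rm A}<0.958$.

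For crystal 2, $\sigma_n^2=v_0^2/8$, and $\Pi\le1$ gives $F_{\rm A}<0.0011$.

For crystal 1, $\sigma_n^2=v_0^2/2$. The escape sphere cuts the plane in a disc of radius 413.8 km/s. The two coordinates in the plane are independent Gaussians. One has mean $3p/\sqrt8=347.9$ km/s and width $\sqrt5v_0/4=130.3$ km/s, and the other has mean zero and width $\sigma_\theta=82.4$ km/s. Divide the second coordinate into bands at $1$, $2$ and $3$ times its width. The half-chords of the disc in these bands exceed 405.5, 379.5 and 331.8 km/s, so

$$
\Pi>0.682\times0.670+0.271\times0.595+0.042\times0.450>0.637. \tag{28}
$$

With $e^{-p^2/v_0^2}=0.1379$, this gives $F_{\rm A}>0.0916$. Combining the bounds,

$$
\mathcal A>\frac{0.0905\,\eta}{0.2686-0.1759\,\eta}. \tag{29}
$$

By Eq. (26), about $1.4\times10^4$, $3.1\times10^3$ and $1.2\times10^3$ events suffice for $\eta=0.1$, $0.2$ and $0.3$, respectively. The rejected hypothesis is the whole class of isotropic halos, whereas Ref. [9] rejects the SHM template with $\mathcal O(10^4)$ events. The two counts are not directly comparable. Ours refers to an idealized response, a tracking mount and events just above threshold, and it does not imply a smaller exposure.

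## VII. Conclusions

Daily modulation in a crystal was known to distinguish SHM$^{++}$ from the SHM [9], and lattice symmetry was known to remove many multipoles from the signal [13]. We have shown that for a bound halo these selection rules cause no loss of identifiability. With differently oriented crystals, two dates determine the velocity distribution wherever it can produce events, and one date does so if $w_0\ge(v_{\rm esc}^2-u^2)^{1/2}$. Four dates also determine the mass and the mixture of transverse and nontransverse interactions. Near threshold, the distribution of recoil directions is recovered with the explicit error bound (24).

The full uniqueness statements require a dense set of mountings, a known response and masses obeying Eq. (3). We have proved that condition (V) is generic, but have not checked it for a particular molecular dynamics surface. Nor have we estimated the exposure needed for the two-date iteration or the mass measurement. The isotropy test (25) needs only two crystals and no knowledge of the ionization threshold, which is a leading uncertainty in Ref. [9]. Evaluating its reach with a realistic threshold surface is the natural next step.
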